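\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Degrees of freedom of Sylvester--Gallai configurations]
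{Large Sylvester--Gallai configurations have at most nine degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large arrangement of complex lines, not a pencil, with at most two double points on each line, depends on at most 9 parameters. This bound is sharp. For large Sylvester--Gallai configurations it improves the bound 15 obtained by Z. Dvir, A. Garg, R. Oliveira and J. Solymosi in the case of Steiner triple systems. We also prove that such an arrangement of $d$ lines is projectively rigid, unless all but $O(d)$ of its intersection points are triple points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $d$ lines in the complex projective plane $\PP^2$, not all passing through one point. We write $k_p$ for the multiplicity of $\A$ at $p$, and $n_k=n_k(\A)$ for the number of points of multiplicity $k\geq 2$. When $n_2=0$, the corresponding subset of the dual plane $\Pd^2$ is a {\it Sylvester--Gallai configuration}: a line joining two of its points always contains a third one. There are no such configurations over the reals. Over $\C$ the basic examples come from the arrangements of Klein and Wiman, and from the Fermat arrangements
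$$(x^n-y^n)(y^n-z^n)(z^n-x^n)=0, \qquad n\geq 3.$$

The {\it realization space} $R(\A)\subset(\Pd^2)^d$ consists of the labelled arrangements of $d$ distinct lines having the same concurrent triples as $\A$. Its dimension is the number of degrees of freedom of $\A$, and the group $PGL_3(\C)$ accounts for 8 of them. Dvir, Garg, Oliveira and Solymosi ask whether a configuration with many collinear triples can have more, and they prove the following, see \cite[Section 1.2 and Theorem 4.1]{DGOS}.

\begin{thm}
\label{thmDGOS}
Let $P\subset\C^2$ be a finite set, at most half of which is collinear. Let $T$ be a system of collinear triples of $P$ containing each pair exactly once. If $P$ is a smooth point of the variety of configurations in which the triples of $T$ are collinear, then this variety has dimension at most $15$ at $P$.
\end{thm}

Their proof uses rank bounds for design matrices, and it applies, with larger constants, to much sparser systems of triples. See \cite{CSY} for an application.

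We work with a class of arrangements slightly larger than the one given by $n_2=0$, and for this class we find the optimal constant.

\begin{definition}
The arrangement $\A$ is {\it almost Sylvester--Gallai} if it is not a pencil and each of its lines contains at most two double points.
\end{definition}

\begin{thm}
\label{thm1}
There is an absolute constant $d_0$ such that
$$\dim R(\A)\leq 9$$
for any almost Sylvester--Gallai arrangement $\A$ of $d\geq d_0$ lines. Equality occurs for every odd $d\geq d_0$.
\end{thm}

In particular, 15 can be replaced by 9 in Theorem \ref{thmDGOS} as soon as $|P|\geq d_0$. Indeed, a general point of the component through $P$ is a Sylvester--Gallai configuration. Our second result says that the ninth parameter exists only under a strong combinatorial restriction.

\begin{thm}
\label{thm2}
There are absolute constants $d_0$ and $K$ such that, if $\A$ is an almost Sylvester--Gallai arrangement of $d\geq d_0$ lines and $\dim R(\A)>8$, then
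$$\sum_{k\geq 4}(k-3)n_k\leq Kd.$$
\end{thm}

\begin{cor}
\label{cor1}
Let $P$ be a Sylvester--Gallai configuration of $d\geq d_0$ points.

\noindent (i) Up to a projective transformation, the points of $P$ have their coordinates in a field of transcendence degree at most $1$ over $\Q$.

\noindent (ii) If more than $Kd$ lines contain at least four points of $P$, then this field can be taken to be a number field, and only finitely many projective classes of configurations have the combinatorics of $P$.
\end{cor}

We do not compute $d_0$, and we do not decide whether the value 9 can occur when $n_2=0$, see Remark \ref{rkopen}. For real arrangements with few double points, much more precise information is given by the structure theorem of Green and Tao \cite{GT}.

The use of Chern numbers for line arrangements goes back to Hirzebruch \cite{Hi}, see also Langer \cite{La}. We attach to a deformation of $\A$ an enlargement of the Higgs bundle $\Omega^1\oplus\OO$ used by Simpson \cite{Si} to prove the Miyaoka--Yau inequality. The idea of testing the stability of an extension of $\Omega^1$ given by deformation classes was used by Reider \cite{Re} for surfaces of general type. Our weights are modelled on the parabolic structures of Panov \cite{Pa} and de Borbon and Panov \cite{dBP}.

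Section 2 deals with the deformations which are induced by a rational vector field. In Section 3 we derive the Chern number inequality that we need. Section 4 contains the proofs of the results stated above.

\section{Deformations and rational vector fields}

From now on $\A$ is almost Sylvester--Gallai, so that $n_2(\A)\leq d$, and $d$ is sufficiently large. All the implied constants are absolute.

\subsection{Two counting facts}

Let $\B$ be any arrangement of $b$ lines. Let $p$ be a point of multiplicity $k$, and let $H\in\B$ be a line missing $p$ and containing $j$ double points of $\B$. The lines through $p$ cut $H$ in $k$ points, and at least $k-j$ of these lie on a further line, which misses $p$. Hence
\begin{equation}
\label{mult}
2k\leq b+j-1.
\end{equation}
In particular all the multiplicities of $\A$ are at most $(d+1)/2$. Next, two points lie on at most one line, so any $s$ distinct points satisfy
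\begin{equation}
\label{union}
k_{p_1}+\dots+k_{p_s}\leq b+\binom s2.
\end{equation}

\subsection{Infinitesimal deformations}

Write $\PP^2=\PP(V)$, let $S_m$ be the space of forms of degree $m$ on $V$, and choose an equation $\alpha_H\in S_1$ for each $H\in\A$. A {\it deformation} of $\A$ is a family $\delta=(\delta_H)$ of linear forms $\delta_H\in S_1/\C\alpha_H$ with the following property: for each multiple point $p=[z]$ there is a vector $\dot z\in V$ such that
\begin{equation}
\label{def}
\alpha_H(\dot z)+\delta_H(z)=0 \quad\text{for all } H\in\A \text{ through } p.
\end{equation}
Any tangent vector to $R(\A)$ at $\A$ is a deformation. We call $\delta$ {\it projective} if $\delta_H=-\alpha_H\circ a$ for some endomorphism $a$ of $V$. Since $\A$ contains four lines in general position, the projective deformations form a space of dimension 8.

\begin{lem}
\label{lemzero}
If $\delta_H=0$ for at least $0.51d$ lines $H$, then $\delta=0$.
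\end{lem}

\proof
Let $\B$ be the set of these lines. Suppose that $\B'=\A\setminus\B$ is not empty, and put $e=|\B|-|\B'|\geq 0.02d$. Take $H\in\B'$, let $q\in H$ be the zero of $\delta_H$, and let $b(q)$, $b'(q)$ be the numbers of lines of $\B$, $\B'$ through $q$.

By \eqref{def}, no point of $H$ other than $q$ lies on two lines of $\B$. So the lines of $\B$ missing $q$ cut $H$ in $|\B|-b(q)$ distinct points. All but at most two of these lie on another line of $\B'$, which misses $q$. Thus $|\B|-b(q)-2\leq|\B'|-b'(q)$, that is
\begin{equation}
\label{bq}
b(q)\geq e-2+b'(q).
\end{equation}

By \eqref{union}, the number $s$ of points $q$ obtained as $H$ runs through $\B'$ is bounded. Each line of $\B'$ contains one of them. Summing \eqref{bq} and using \eqref{union} again, we get
$$|\B|+\binom s2\geq s(e-2)+|\B'|.$$
Hence $(s-1)e=O(1)$, and so $s=1$. Then $b'(q)=|\B'|$ and $b(q)\geq|\B|-2$, so $q$ has multiplicity at least $d-2$. This contradicts \eqref{mult}.
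\endproof

Let $\delta_1,\dots,\delta_r$ be deformations. Consider $\psi=(\theta,g_1,\dots,g_r)$ with $\theta\in V\otimes S_{m+1}$ and $g_i\in S_m$. For $H\in\A$ put
$$\psi_H=\Big(\alpha_H(\theta)+\sum_i g_i\delta_{i,H}\Big)\Big|_H,
\qquad \A(\psi)=\{H\in\A:\ \psi_H=0\}.$$
By \eqref{def}, the value of $\psi_H$ at a multiple point $p$ depends linearly on $\alpha_H$. So if two lines of $\A(\psi)$ meet at $p$, then $\psi_H(p)=0$ for every $H$ through $p$. A nonzero $\psi_H$ has at most $m+1$ zeros, and therefore
\begin{equation}
\label{n2}
n_2(\A(\psi))\leq d+(m+1)\big(d-|\A(\psi)|\big).
\end{equation}

\subsection{Lines which remain straight}

A pair $(\theta,g)$ as above, with $g\neq0$, defines a rational vector field $\xi=\theta/g$ on $\PP^2$. A line $\alpha=0$, not contained in $g=0$, is called {\it straight} for $\xi$ if $\alpha(\theta)/g$ restricts to a linear form on it. The next proof is the usual count of the invariant lines of a web, compare \cite{FP}.

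\begin{lem}
\label{lemweb}
Suppose that $\xi$ is not a regular vector field on $\PP^2$, and let $\B$ be a finite set of straight lines. Then there is a reduced curve $C\subset\Pd^2$ of degree at most $3$, possibly empty, which contains all but at most $21m$ elements of $\B$, and such that the general point of each component of $C$ is a straight line.
\end{lem}

\proof
Choose affine coordinates in which the lines of $\B$ have the form $y=px+q$. Write $\xi=\xi_1\partial_x+\xi_2\partial_y$, so that $g\xi_1$ and $g\xi_2$ are polynomials of degree at most $m+2$. A line $y=px+q$ not contained in $g=0$ is straight exactly when $\xi_2-p\xi_1$ is an affine function on it. Put $D=\partial_x+p\partial_y$ and
$$W=g^3D^2(\xi_2-p\xi_1)\in\C[x,y,p].$$
The condition is then that $W$ vanishes on the lift $\{(x,px+q,p):x\in\C\}$. The polynomial $W$ has degree at most 3 in $p$ and at most $3m$ in $(x,y)$. It is not zero, since the infinitesimal symmetries of the equation $y''=0$ are the regular vector fields on $\PP^2$.

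The lift of a line of $\B$ is an orbit of $D$. Hence it lies in $F=DF=0$ for some irreducible factor $F$ of $W$.

Suppose that $DF\neq0$, and let $\mu$ be the degree of $F$ in $(x,y)$. Since $DF$ has smaller degree in $(x,y)$, it is prime to $F$. For a general fixed $x$ we get two equations in $(y,p)$, of bidegrees at most $(\mu,3)$ and $(\mu,4)$, with finitely many solutions. There are at most $7\mu$ of them. So all such factors together account for at most $21m$ lines.

The factors with $DF=0$ are polynomials in $p$ and $q=y-px$. Let $C$ be the curve defined by their reduced product $F_0(p,q)$. The degree of $F_0$ equals the degree in $p$ of $F_0(p,y-px)$, which is at most 3.
\endproof

Now we fix an irreducible component $R$ of $R(\A)$, with its reduced structure, and replace $\A$ by a general point of $R$. The meaning of ``general'' is as follows. The singular reduced cubics form six orbits under $PGL_3(\C)$. For each orbit and each set of labels, the arrangements in $R$ whose lines with these labels lie on a cubic of that orbit form a constructible subset of $R$. We ask that $\A$ be a smooth point of $R$, and that it lie in the interior of each of these finitely many subsets which contains it.

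\begin{prop}
\label{proprat}
There is an absolute rational constant $0<\epsilon\leq 1/2200$ with the following property. Let $\delta\in T_\A R$, and let $\psi=(\theta,g)$ with $0\neq g\in S_m$. If $m\leq\epsilon d$ and $|\A(\psi)|\geq0.55d$, then $\delta$ is projective.
\end{prop}

\proof
Put $\B=\A(\psi)$ and $\xi=\theta/g$. All but at most $m$ lines of $\B$ are straight, and for these $\delta_H=-\alpha_H(\theta)/g$. If $\xi$ is regular, we conclude by Lemma \ref{lemzero}. Otherwise let $C$ be the curve given by Lemma \ref{lemweb}, and let $\B_0$ be the set of straight lines of $\B$ lying on $C$. Then $|\B\setminus\B_0|\leq22m\leq0.01d$.

\medskip

{\it Step 1: $C$ is a cubic, and each of its components contains at least $0.01d$ points of $\B_0$.}
If not, a reduced conic in $\Pd^2$ contains all but at most $0.02d$ points of $\B$. We divide the points of $\B$ in the smooth part of this conic into two classes: two nearly equal parts if the conic is smooth, and one class for each component otherwise. The multiplicities of $\A$ are at most $(d+1)/2$, so the sizes $b_1\geq b_2$ of the classes satisfy $b_1\geq0.26d$ and $b_2\geq0.02d$.

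The $b_1b_2$ lines joining the two classes contain no other point of the conic, and a point outside the conic lies on at most $b_2$ of them. Hence
$$n_2(\B)\geq b_2(b_1-0.02d)\geq0.004d^2,$$
which contradicts \eqref{n2}.

\medskip

The formula $\hat\delta(\alpha)=-\alpha(\theta)/g \bmod\alpha$ defines a rational section $\hat\delta$ of $T_{\Pd^2}|_C$, which agrees with $\delta$ on $\B_0$. It preserves to first order the general collinear triple on $C$, since \eqref{def} holds with $\dot z=\theta(z)/g(z)$. By Lemma \ref{lemzero}, it remains to show that $\hat\delta$ is the restriction of a regular vector field on $\Pd^2$.

\medskip

{\it Step 2: the case where $C$ is smooth.}
Let $H_1\in C$ be any point, let $H_2\in C$ be general, and let $H_3$ be the third point of $C$ collinear with them. Let $H_1$ vary and keep $H_2$ fixed. By \eqref{def}, the value of $\hat\delta(H_1)$ at $H_1\cap H_2$ is a combination, with regular coefficients, of values of $\hat\delta(H_2)$ and $\hat\delta(H_3)$. Two choices of $H_2$ show that $\hat\delta$ is regular at $H_1$.

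The exact sequence
$$0\to T_{\Pd^2}(-3)\to T_{\Pd^2}\to T_{\Pd^2}|_C\to0$$
shows that $H^0(T_{\Pd^2}|_C)$ has dimension 9 and contains $H^0(T_{\Pd^2})$ as a hyperplane. The sections in this hyperplane preserve collinearity, while a nonzero translation field of $C$ does not. Hence $\hat\delta\in H^0(T_{\Pd^2})$.

\medskip

{\it Step 3: the case where $C$ is singular.}
By Step 1, $C$ is the only cubic through $\B_0$. Since $\A$ is general, for the nearby arrangements in $R$ the corresponding points lie on a unique cubic, which varies holomorphically in the orbit of $C$. We subtract a projective deformation from $\delta$ and change $\theta$ accordingly. In this way we may assume that $\delta_H$ is tangent to $C$ for all $H\in\B_0$.

The form $\hat\delta(\alpha)$ is determined by its values at the points where $\alpha=0$ meets two fixed general lines. So $\hat\delta$ is given by rational functions of $\alpha$ of degree $O(m+1)$. If $\epsilon$ is small enough, Step 1 and B\'ezout's theorem show that $\hat\delta$ is everywhere tangent to $C$.

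Let $\omega$ generate the dualizing sheaf of $C$, and put $\varphi=\omega(\hat\delta)$. Near a general collinear triple, Abel's theorem gives primitives $v_1,v_2,v_3$ of $\omega$ such that collinearity reads $v_1+v_2+v_3=0$. On this plane the three germs of $\varphi$ satisfy
$$\varphi_1(v_1)+\varphi_2(v_2)+\varphi_3(v_3)=0.$$
By differentiation, $d\varphi=c\,\omega$ with the same constant $c$ on all the components. If $c=0$, then $\varphi$ is constant on each component, and these constants satisfy one linear relation. If $C$ has a node, then $\omega$ has a nonzero residue, which forces $c=0$.

So the rational vector fields on $C$ which preserve collinearity form a space of dimension at most $0$, $1$, $2$ for a nodal cubic, a conic with a secant, and a triangle respectively. The dimension is at most $1$, $2$, $3$ for a cuspidal cubic, a conic with a tangent, and three concurrent lines. These numbers are the dimensions of the stabilizers in $PGL_3(\C)$ of the six curves. Since $H^0(T_{\Pd^2})$ injects into $H^0(T_{\Pd^2}|_C)$, all such vector fields come from $\Pd^2$.
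\endproof

\section{A Higgs bundle attached to the deformations}

\subsection{Bogomolov's inequality}

Let $Y$ be a smooth projective surface with a simple normal crossing divisor $\Delta$. A logarithmic Higgs sheaf is a torsion free sheaf $\E$ with an integrable $\OO_Y$-linear map $\E\to\E\otimes\Omega^1_Y(\log\Delta)$. If it is stable for an ample polarization, then
\begin{equation}
\label{BG}
2\ch_2(\E)\leq c_1(\E)^2/\rank\E.
\end{equation}
This is \cite[Theorem 6.5]{Mo}, applied to the double dual of $\E$ with the trivial parabolic structure.

Suppose that a finite group $G$ acts on $(Y,\Delta)$. We divide all the intersection numbers on $Y$ by $|G|$. Let $h$ be an invariant nef class with $h^2=1$.

\begin{lem}
\label{lemBG}
Let $\E$ be a $G$-equivariant logarithmic Higgs sheaf of rank $\rho$, and let $\lambda_1\geq\dots\geq\lambda_\rho$ be real numbers with sum $c_1(\E)h$. Assume that $c_1(\F)h\leq\lambda_1+\dots+\lambda_s$ for each $s$ and each $G$-invariant saturated Higgs subsheaf $\F$ of rank $s$. Then $2\ch_2(\E)\leq\sum_i\lambda_i^2$.
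\end{lem}

\proof
Let $A$ be an invariant ample class, and put $h_\eta=h+\eta A$ for small rational $\eta>0$. The Harder--Narasimhan filtration of the Higgs sheaf $\E$ for $h_\eta$ is $G$-invariant. Let $\mu_1\geq\dots\geq\mu_\rho$ be its slopes, repeated according to the ranks. Refine it to a filtration with stable quotients. Then \eqref{BG} and the Hodge index theorem give
$$2\ch_2(\E)\leq\sum_i\mu_i^2/h_\eta^2.$$
The $A$-degrees of the subsheaves of $\E$ are bounded above. Hence
$$\mu_1+\dots+\mu_s\leq\lambda_1+\dots+\lambda_s+o(1) \quad\text{as }\eta\to0,$$
first when $s$ is the rank of a term of the Harder--Narasimhan filtration, and then for all $s$ by concavity. Equality holds for $s=\rho$. So any limit of $(\mu_i)$ is majorized by $(\lambda_i)$, and the claim follows from the convexity of $x^2$.
\endproof

\subsection{The inequality for a subarrangement}

Let $\delta_1,\dots,\delta_r$ be deformations of $\A$, and put
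$$\W=\Omega^1_{\PP^2}\oplus\OO_{\PP^2}^{\,r}.$$
For each $H\in\A$, the conormal inclusion lifts to a line subbundle
$$\sigma_H=(d\alpha_H,\delta_{1,H},\dots,\delta_{r,H}):\OO_H(-1)\to\W|_H.$$
Condition \eqref{def} says that, at a multiple point $p$, the lines $\sigma_H(p)$ span only a plane $\Pi_p\subset\W_p$. A tuple $\psi$ as in Section 2 gives a morphism $\psi:\W\to\OO(m)$ with $\psi\circ\sigma_H=\psi_H$. By the Euler sequence, every morphism $\W\to\OO(m)$ arises in this way.

Fix a subarrangement $\B\subset\A$ of $b$ lines and a rational number $0<t\leq1$. In what follows $p$ runs through the multiple points of $\B$, and $k_p$ is the multiplicity in $\B$. For a saturated subsheaf $\G\subset\W$ we set
$$\deg_t\G=c_1(\G)+t\cdot\#\{H\in\B:\ \sigma_H\text{ lies in }\G\text{ at the general point of }H\}.$$
Writing $x_+=\max(x,0)$, we define $u_p=(k_pt-2)_+/4$ and
$$Q_r=3-2tb+t^2b+\sum_p\Big(t^2\Big(\frac{k_p^2}2-k_p\Big)-(r+3)u_p^2\Big).$$
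A sequence $\lambda_1\geq\lambda_2\geq\dots\geq0$ is said to {\it dominate} a saturated subsheaf $\W'\subset\W$ if it has $\rank\W'+1$ terms, its sum is $\deg_t\W'$, and
$$\deg_t\G\leq\lambda_1+\dots+\lambda_{s+1}$$
for each $s$ and each saturated subsheaf $\G\subset\W'$ of rank $s$.

\begin{prop}
\label{propH}
(i) If $(\lambda_i)$ dominates $\W$, then $Q_r\leq\sum_i\lambda_i^2$.

\noindent (ii) Let $\psi:\W\to\OO(m)$ have finitely many zeros, let $\nu_p$ be its order of vanishing at $p$, and assume that $\B\subset\A(\psi)$. If $(\lambda_i)$ dominates $\ker\psi$, then
$$Q_{r-1}-m^2-2\sum_pu_p\nu_p\leq\sum_i\lambda_i^2.$$
\end{prop}

\proof
Put $w_p=k_pt/2-u_p$, so that $w_p-u_p=\min(k_pt/2,1)$. Let $X$ be the blow-up of $\PP^2$ at all the multiple points of $\B$. Denote by $E_p$ the exceptional curves and by $L_H$ the strict transforms of the lines. By Kawamata's covering construction \cite[Theorem 17]{Ka}, there is a smooth finite Galois cover $Y\to X$, with group $G$, on which $tL_H$, $u_pE_p$ and $w_pE_p$ become integral divisors, and on which the reduced preimage $\Delta$ of $\sum L_H+\sum E_p$ has simple normal crossings. We omit the pull-back signs, and we write $h$ for the class of a line.

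\medskip

{\it The bundle.} We modify the pull-back of $\W\oplus\OO$ in two stages. Near $p$, take a frame $e_1,\dots,e_{r+3}$ of $\W\oplus\OO$ such that $e_1,e_2$ are sections of $\W$ spanning $\Pi_p$ at $p$. Let $\zeta$ be a local equation of $E_p$ on $X$. The bundle $\E_1$ is generated over $E_p$ by
$$\zeta^{-w_p}e_1,\quad\zeta^{-w_p}e_2,\quad\zeta^{-u_p}e_j\ \ (j\geq3).$$
It does not depend on the frame, since $0\leq w_p-u_p\leq1$.

Next, let $\ell$ be a local equation of $L_H$, and choose $e_1$ so that it generates $\sigma_H$ along $H$. The bundle $\E$ is obtained from $\E_1$ by multiplying the first generator by $\ell^{-t}$, for each $H$. This is well defined, since $\alpha_H$ is locally a unit times $\zeta\ell$, while $t\leq1$ and $w_p-1\leq u_p$. Away from the exceptional curves one takes $\zeta=1$.

We have $\E=\widetilde\W\oplus\M$, where $\M=\OO(\sum u_pE_p)$. The pull-back of a regular 1-form is $\zeta$ times a logarithmic form, and the image of $e_1$ in $\Omega^1$ is $\zeta\ell$ times a logarithmic form. Hence the projection $\W\to\Omega^1_{\PP^2}$ induces a map
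$$\widetilde\W\to\M\otimes\Omega^1_Y(\log\Delta).$$
Extended by zero on $\M$, it makes $\E$ an equivariant logarithmic Higgs bundle.

\medskip

{\it The Chern character.} Since $2\ch_2(\Omega^1_{\PP^2})=3$ and $E_p^2=-1$, we have
$$2\ch_2(\E_1)=3-\sum_p\big(2w_p^2+(r+1)u_p^2\big).$$
Put $\Lambda=-h+\sum w_pE_p$. The quotient $\E/\E_1$ is the direct sum of the restrictions of $\OO(\Lambda+tL_H)$ to the disjoint divisors $tL_H$. It contributes to $2\ch_2(\E)$ the amount
$$\sum_H\big(2t\,\Lambda L_H+t^2L_H^2\big)=-2tb+t^2b+\sum_p\big(2tk_pw_p-t^2k_p\big).$$
As $2tk_pw_p-2w_p^2=t^2k_p^2/2-2u_p^2$, we obtain $2\ch_2(\E)=Q_r$. Moreover $c_1(\E)h=tb-3=\deg_t\W$.

\medskip

{\it The subsheaves.} By Galois descent at the generic point, an invariant saturated subsheaf $\F\subset\E$ comes from a saturated subsheaf $\F_0\subset\W\oplus\OO$ on $\PP^2$. The exceptional curves have $h$-degree zero. At the general point of $L_H$, the sheaf $\F$ is the pull-back of $\F_0$, unless $\F_0$ contains $\sigma_H$. In that case its determinant is increased by $tL_H$.

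Let $\F$ be a Higgs subsheaf. If the Higgs field vanishes on $\F$, then $\F_0\subset\OO^{r+1}$ contains no $\sigma_H$, and $c_1(\F)h\leq0$. Otherwise $\F$ contains $\M$. Then $\F_0=\G\oplus\OO$ and $c_1(\F)h=\deg_t\G$. So (i) follows from Lemma \ref{lemBG}.

For (ii), we apply the same lemma to the Higgs subsheaf $\F$ given by $\ker\psi\oplus\OO$. The quotient $\E/\F$ is torsion free of rank one. Since $\psi_H=0$ for $H\in\B$, its double dual has the form $\OO(mh+\sum a_pE_p)$. Here $a_p\geq u_p-\nu_p$, because $\E$ contains $\W(\sum u_pE_p)$. Hence $a_p^2\geq u_p^2-2u_p\nu_p$, and
$$2\ch_2(\F)\geq Q_r-m^2+\sum_pa_p^2\geq Q_{r-1}-m^2-2\sum_pu_p\nu_p.$$
This proves (ii).
\endproof

For later use we put
$$\Phi(k)=t^2k(3-k)+(kt-2)_+^2.$$
The identity $b^2=b+\sum_pk_p(k_p-1)$ gives
\begin{equation}
\label{ident}
(tb-3)^2-4Q_1=-3+2tb-3t^2b+\sum_p\Phi(k_p).
\end{equation}
We have $\Phi(2)=2t^2$. If $t\leq1/3$ and $kt>2$, then
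\begin{equation}
\label{large}
\Phi(k)=4-4kt+3t^2k\leq4-3kt\leq-kt.
\end{equation}
It follows that $\Phi(k)\leq-3t^2(k-3)$ for all $k\geq3$ and $t\leq1/3$.

\section{Proof of the main results}

We keep $\A$ general in a component $R$ of the realization space, and we let $\epsilon$ be the constant of Proposition \ref{proprat}. If $\dim R\geq8+r$, we choose $\delta_1,\dots,\delta_r\in T_\A R$ linearly independent modulo the projective deformations. We first bound the degrees of the small subsheaves of $\W$.

\begin{lem}
\label{lemsub}
Let $r\geq1$ and $t\leq\epsilon$, let $\kappa$ be the largest multiplicity of $\B$, and let $\G\subset\W$ be saturated.

\noindent (i) If the projection $\G\to\Omega^1_{\PP^2}$ has rank at most $1$, then $\deg_t\G\leq(t\kappa-2)_+$.

\noindent (ii) If $\G$ has rank $2$, then $\deg_t\G\leq0.55\,td$.
\end{lem}

\proof
(i) If the projection is zero, then $\G\subset\OO^r$ and $\deg_t\G\leq0$. If it has rank one, its image lies in the conormal sheaf $\OO(-e-2)$ of a foliation of some degree $e\geq0$, and its kernel lies in $\OO^r$. So $c_1(\G)\leq-e-2$, and the lines counted in $\deg_t\G$ are invariant under the foliation. For $e=0$ the foliation is a pencil of lines, so at most $\kappa$ lines are counted. For $e\geq1$ there are at most $3e$ invariant lines, see \cite{AGL}, \cite{Pe}, and then $\deg_t\G<0$.

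(ii) By (i) we may assume that $\G\to\Omega^1_{\PP^2}$ is injective. Project $\G$ to the summand $\Omega^1_{\PP^2}\oplus\OO$ corresponding to $\delta_1$. The saturation of the image is the kernel of some $\psi=(\theta,g)$ with finitely many zeros and $0\neq g\in S_m$. Hence
$$\deg_t\G\leq-3-m+t\,|\A(\psi)|.$$
If $m>\epsilon d$, this is negative. Otherwise $|\A(\psi)|<0.55d$ by Proposition \ref{proprat}, since $\delta_1$ is not projective.
\endproof

\subsection{Proof of Theorem \ref{thm2}}

Take $R$ with $\dim R\geq9$, and set $r=1$, $\B=\A$, $t=\epsilon$. Since $\kappa\leq(d+1)/2$, Lemma \ref{lemsub} shows that, for large $d$, the sequence with four terms equal to $(td-3)/4$ dominates $\W$. By Proposition \ref{propH} (i), the quantity \eqref{ident} is nonnegative. Hence
$$3t^2\sum_{k\geq4}(k-3)n_k\leq2td+2t^2n_2.$$
As $n_2\leq d$, the theorem holds with $K=1/\epsilon$.

\subsection{Proof of the bound in Theorem \ref{thm1}}

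Suppose that $\dim R\geq10$, and take $r=2$. We divide the argument into three steps.

\medskip

{\it Step 1: about half of the pairs of lines, at least, meet in triple points.}
By Theorem \ref{thm2}, the points of $\A$ with $4\leq k_p\leq d^{2/3}$ contribute $O(d^{5/3})$ to the sum $\sum k_p(k_p-1)=d(d-1)$, and only $O(d^{1/3})$ points have $k_p>d^{2/3}$. By \eqref{union}, the multiplicities of the latter add up to at most $d+o(d)$. Each of them is at most $(d+1)/2$, so these points contribute at most $d^2/2+o(d^2)$. The double points contribute $O(d)$. Therefore
\begin{equation}
\label{triple}
6n_3\geq d^2/2-o(d^2).
\end{equation}

\medskip

{\it Step 2: a relation of bounded degree between $\delta_1$ and $\delta_2$.}
Take $\B=\A$ and $t=1000/d$. A point of multiplicity $k$ contributes to $Q_2$ the term
$$\chi(k)=t^2\Big(\frac{k^2}2-k\Big)-\frac5{16}(kt-2)_+^2.$$
We have $\chi(2)=0$, and $\chi(k)\geq\frac14t^2k(k-1)$ for $3\leq k\leq2/t$. For $k>2/t$ we have
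$$\chi(k)=\frac3{16}t^2k^2-t^2k+\frac54(kt-1)\geq\frac3{16}t^2k(k-1).$$
Together with \eqref{triple}, this gives
$$Q_2\geq\Big(\frac18+\frac3{32}\Big)10^6-2000-o(1)=216750-o(1).$$
The sequence $(250,250,200,200,97)$ has sum $997=\deg_t\W$, and the sum of its squares is $214409$. By Proposition \ref{propH} (i), it does not dominate $\W$.

By Lemma \ref{lemsub}, the subsheaves of rank 1 and 2 have degrees at most 500 and 550 respectively. So there is a saturated subsheaf $\G$ of rank 3 with $\deg_t\G>900$. Write $\G=\ker\psi$, where $\psi=(\theta,g_1,g_2):\W\to\OO(m)$ has a finite zero set $Z$. Then
$$-3-m+1000\,|\A(\psi)|/d>900.$$
By Lemma \ref{lemsub} (i), the forms $g_1$, $g_2$ are not both zero. Hence $0\leq m<97$ and $|\A(\psi)|>0.9d$. If $m=0$, then $g_1\delta_1+g_2\delta_2$ is projective by Lemma \ref{lemzero}, against our choice. So $m\geq1$.

Note that $\nu_p\leq m$ for all $p$. Moreover $|Z|=O(1)$, since $Z$ is finite and is cut out by forms of bounded degree.

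\medskip

{\it Step 3: the inequality for the kernel of this relation.}
Now take $\B=\A(\psi)$ and $t=\epsilon$. Then $b>0.9d$, and \eqref{n2} gives
\begin{equation}
\label{n2B}
n_2(\B)\leq d+(m+1)d/10\leq 11d.
\end{equation}
At least $0.39d$ lines of $\B$ miss any given point, and one of them contains only $O(1)$ double points of $\B$. By \eqref{mult}, we get $\kappa\leq b/2+O(1)$.

Put $\mu=(tb-3-m)/4$. Since $0.55d<3b/4-0.1d$, Lemma \ref{lemsub} shows that the sequence $(\mu+c,\mu+c,\mu-c,\mu-c)$ dominates $\ker\psi$, for a suitable absolute constant $c>0$ and large $d$. Four times the sum of its squares is
$$(tb-3-m)^2+16c^2=(tb-3)^2-2mtb+O(1).$$
So Proposition \ref{propH} (ii) and \eqref{ident} yield
\begin{equation}
\label{final}
0\leq O(1)-2(m-1)tb-3t^2b+\sum_p\big(\Phi(k_p)+2\nu_p(k_pt-2)_+\big).
\end{equation}

A double point contributes $2t^2$ to the last sum. A point with $k_p\geq3$ contributes at most 0, unless $k_pt>2$ and $\nu_p\geq1$. In that case $p\in Z$, and by \eqref{large} its contribution is at most
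$$4-4\nu_p+(2\nu_p-3)k_pt\leq(2m-3)k_pt.$$
By \eqref{union} we have $\sum_{p\in Z}k_p\leq b+O(1)$.

If $m\geq2$, then \eqref{final} and \eqref{n2B} give
$$0\leq O(1)-tb+2t^2n_2(\B)\leq O(1)-(0.9-22t)\,td.$$
If $m=1$, then $n_2(\B)\leq1.2d$, and \eqref{final} gives
$$0\leq O(1)-3t^2b+2t^2n_2(\B)\leq O(1)-0.3\,t^2d.$$
Both inequalities are false for large $d$. Hence $\dim R\leq9$.

\medskip

The following classical family completes the proof of Theorem \ref{thm1}.

\begin{ex}
\label{excubic}
Let $C\subset\Pd^2$ be a smooth cubic with a flex as origin, and let $\A$ correspond to a cyclic subgroup of $C$ of odd order $d\geq11$. The line joining two distinct points $a$, $a'$ of the subgroup contains no third one only if $a'=-2a$ or $2a'=-a$. For a given $a$, each equation has a single solution, so $\A$ is almost Sylvester--Gallai. Its combinatorics does not depend on $C$, and $\A$ determines $C$. Hence $\dim R(\A)\geq9$.

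On the other hand, a Fermat arrangement together with one general line has $n_2=d-1$ and depends on at least 10 parameters. So the hypothesis on each line in Theorem \ref{thm1} cannot be weakened to the global condition $n_2\leq d$.
\end{ex}

\subsection{Proof of Corollary \ref{cor1}}

Send four points of $P$ in general position to the standard projective frame. The realizations normalized in this way form a variety $R_0$ defined over $\Q$, and the realization space is $PGL_3(\C)\times R_0$. Theorem \ref{thm1} gives $\dim R_0\leq1$, which proves (i). Under the assumption in (ii), Theorem \ref{thm2} shows that $R_0$ is finite, so its points are algebraic.

\begin{rk}
\label{rkopen}
If $n_2=0$ and $t=2/3$, then the right hand side of \eqref{ident} equals $-3-\frac43\sum_k(k-3)n_k$, which is negative. The rigidity of all large Sylvester--Gallai configurations would therefore follow if the constant sequence dominated $\W$ for $r=1$ and $t=2/3$. This requires a version of Proposition \ref{proprat} for vector fields with poles of degree up to $d/6$, which we have not proved.
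\end{rk}

\end{document}
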